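# The David–Hertling conjecture: a classification in all dimensions and minimal counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Hertling conjectured that every irreducible germ of a generically semisimple F-manifold carries a (T)-structure, and that its (TE)-structures correspond bijectively to their regular singular exponents. They proved this in dimension two. We classify the holomorphic (TE)- and (TEP)-structures, in every dimension, when the analytic spectrum is a product of plane curves. This gives the conjectured bijection for all hypersurface and boundary singularities. We then show that both existence and uniqueness fail in every dimension at least three. Finally, we construct a four-dimensional example with Euler field and Frobenius tangent algebras that underlies no Frobenius manifold. These dimensions are minimal.

## 1. Introduction

### The conjecture

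Throughout, $M=(\mathbb C^n,0)$ is an irreducible germ of a generically semisimple F-manifold. Its analytic spectrum $L\subset T^*M$ is a reduced Lagrangian germ with one point over $0$, and $\mathcal T_M\cong\mathcal O_L$ as $\mathcal O_M$-algebras. Write $(t,p)$ for cotangent coordinates and $I$ for the ideal of $L$.

We recall the definitions from [DH].

- A *(T)-structure over $M$* is a holomorphic bundle $H$ on $\mathbb C\times M$ with commuting operators $p_i=z\nabla_{\partial_i}$, such that $H/zH\cong\mathcal O_L$ over $\mathcal O_M[p]$.
- If $M$ has an Euler field $E$, a *(TE)-structure* is a flat extension in the $z$-direction for which $\tau=z^2\nabla_{\partial_z}$ preserves $H$ and induces $-E\circ$ on $H/zH$.
- A *(TP)-structure* is a (T)-structure with a nondegenerate pairing, linear in the first argument, such that
$$\langle a,b\rangle=\overline{\langle b,a\rangle},\qquad z\partial_i\langle a,b\rangle=\langle p_ia,b\rangle-\langle a,p_ib\rangle. \tag{1}$$
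The bar means $z\mapsto -z$.
- A *(TEP)-structure of weight $m$* has both enrichments, with $z^m\langle\,,\rangle$ flat.

Formal structures are defined in the same way over $\mathcal O_M[[z]]$.

Near a generic point, a (TE)-structure is formally a sum of rank-one structures, one for each sheet $p=du$ of $L$:
$$p_ie=(\partial_iu)e,\qquad \tau e=(-u+z\lambda)e. \tag{2}$$
The *regular singular exponent* $\lambda$ is constant on each of the $l$ components of $L$. This defines a map $\operatorname{rse}:\mathrm{TE}(M)\to\mathbb C^l$ on isomorphism classes.

Conjecture 7.2 of [DH] asserts the following.

**(a)** A (T)-structure exists. If $T_0M$ is a Frobenius algebra, a (TP)-structure exists.

**(b)** If $M$ has an Euler field, then $\operatorname{rse}$ is bijective. If also $T_0M$ is a Frobenius algebra, the structure with all exponents $m/2$ admits a (TEP)-pairing of weight $m$.

The conjecture also speaks of functional parameters and of a common Stokes structure. Our positive results refer to (a) and (b) as stated here.

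### Previous results

David and Hertling proved the conjecture for $n=2$ [DH, Theorems 7.4 and 8.5]. Later work treated the nilpotent two-dimensional germ [DH2] and general (TE)-structures of rank two [He2]. Basalaev and Hertling [BH] classified the three-dimensional germs $M$ with Frobenius tangent algebra.

For unfoldings of hypersurface singularities, existence comes from the Brieskorn lattice [Sa, He]. Uniqueness was left open in [DH, Remark 7.5(ii)].

The known obstructions to (T)- or (TP)-structures concern nowhere semisimple F-manifolds [DH, Theorem 6.7], or tangent algebras that are not Frobenius. To my knowledge, the conjecture was open in every dimension $n\ge3$.

### New results

Call $L$ *split* if, in some Darboux coordinates $(x_j,\xi_j)$ centred at its base point,
$$L=C_1\times\dots\times C_n,\qquad C_j=\{f_j(x_j,\xi_j)=0\}.$$
The curves are reduced and may be smooth. The coordinates need not respect the projection to $M$.

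Call $L$ *homogeneously split* if, moreover, each $f_j$ is a weighted homogeneous polynomial for positive rational weights $\deg x_j=w_j$ and $\deg\xi_j=1-w_j$. Let $d_j=\deg f_j$, let $l_j$ be the number of branches of $C_j$, and put
$$\nu_k=\sum_j\dim\mathbb C[x_j,\xi_j]_{d_j-k},\qquad \kappa=\sum_{k\ge2}\nu_k .$$

**Theorem A.**

1. If $L$ is split, then $M$ carries a holomorphic (TP)-structure, and hence a Frobenius manifold structure.
2. Suppose $M$ has an Euler field and $L$ is homogeneously split. Then $\nu_1=\sum_j(l_j-1)$, and there is a bijection
$$\mathrm{TE}(M)\cong\mathbb C^{1+\nu_1+\kappa}$$
under which $\operatorname{rse}$ is an affine map of rank $1+\nu_1$.
3. In the situation of part 2, the structures admitting a (TEP)-pairing of weight $m$ form a nonempty affine subspace of dimension $\nu_2+\nu_4+\cdots$. All their exponents equal $m/2$.

**Corollary B.** Suppose $L$ has embedding dimension at most $n+1$. Then (a) holds. If $M$ has an Euler field, then $L\cong C\times\mathbb C^{n-1}$ is homogeneously split, and $\operatorname{rse}$ is surjective with fibres $\mathbb C^\kappa$. Assertion (b) holds if and only if $\kappa=0$. In particular, it holds if $C$ is irreducible or of type ADE.

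The curve $C$ is smooth for every isolated hypersurface singularity and a node for every boundary singularity [DH, Remarks 2.17]. The corollary also applies whenever $T_0M$ is generated by one element, so it covers all three-dimensional germs with Frobenius tangent algebra. For $n=2$ and $C=\{\xi^2=x^{m-2}\}$ it recovers the parameter count of [DH, Theorem 8.5].

**Theorem C.** There are germs $M$ with Euler field of each of the following kinds.

1. For every $n\ge3$: $T_0M$ is a Frobenius algebra, and every fibre of $\operatorname{rse}$ is an affine space of positive dimension.
2. For every $n\ge3$: there is no (T)-structure, even formally. In particular, $M$ underlies no flat F-manifold.
3. For $n=4$: all tangent algebras are Frobenius, but there is no (TP)-structure, even formally. In particular, $M$ underlies no Frobenius manifold.

Dimension three is minimal in parts 1 and 2 by [DH]. Dimension four is minimal in part 3 by Corollary B.

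The use of microdifferential operators was suggested in [DH, Remarks 7.5]. The norms below are variants of those of Boutet de Monvel and Krée, and Lemma 2 is in the spirit of Malgrange's work on deformations of microdifferential systems. The obstructions in §§5–6 are R. Liouville's condition for projective flatness and Wilczynski's compatibility equations, with a parameter inserted.

## 2. Microdifferential modules

In a basis, write $p_i=z\partial_i+A_i$ and $\tau=z^2\partial_z+B$. Replace $\nabla$ by $\nabla-d(\ell/z)$ for a suitable affine function $\ell$. This moves the base point of $L$ to $t=p=0$ and makes $A_i(0,0)$ and $B(0,0)$ nilpotent. Exponents and pairings are unaffected.

### The algebra

Let $\mathcal G$ be the local ring of series for which
$$\Big\|\sum c_{\alpha k}t^\alpha z^k\Big\|=\sum|c_{\alpha k}|\frac{|\alpha|!}{(|\alpha|+k)!}\,r^{|\alpha|}\rho^k$$
is finite for some $r,\rho>0$. This norm is submultiplicative, and $z\partial_i$ has operator norm at most $\rho/r$. Structures defined over $\mathcal G$ will be called *Gevrey*.

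Let $\mathcal W$ consist of the series $\sum p^\beta q_\beta$, with $q_\beta\in\mathcal G$, for which the norm $\sum s^{|\beta|}\|q_\beta\|$ is finite for some $r,\rho,s>0$. Here $z$ is central and $[p_i,q]=z\partial_iq$. Right multiplication by $p_i$ has norm at most $s+\rho/r$. Hence
$$\text{right multiplication by }\sum p^\beta q_\beta\text{ has norm at most }\sum(s+\rho/r)^{|\beta|}\|q_\beta\|. \tag{3}$$

With $z=\partial_\tau^{-1}$ and $p_i=\partial_i\partial_\tau^{-1}$, the ring $\mathcal W$ is the stalk of microdifferential operators of order at most zero that commute with $\partial_\tau$. We use two standard facts [SKK, Sch, PS].

**(W1)** $\mathcal W$ is a Noetherian local ring; write $\mathfrak m$ for its maximal ideal. The symbol map $\sigma:\mathcal W\to\mathcal W/z=\mathbb C\{t,p\}$ sends $z^{-1}[a,b]$ to $\{\sigma a,\sigma b\}$, where $\{p_i,t_j\}=\delta_{ij}$. The formal adjoint is an anti-involution $*$ fixing $t_i,p_i$ and sending $z$ to $-z$.

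**(W2)** A symplectic coordinate change fixing the origin lifts to a quantized contact transformation $\Phi$ that commutes with $*$ and fixes $\partial_\tau$ [PS, §8]. It restricts to an automorphism of $\mathcal W$ inducing the given change on symbols.

In (W2), $\Phi(\tau)-\tau$ commutes with $\partial_\tau$, so it lies in $\mathcal W$. Also $[\tau,a]=z\delta_0(a)$ for $a\in\mathcal W$, where $\delta_0$ is the grading derivation giving $t_i,p_i,z$ the degrees $0,1,1$.

A *quantization of $L$* is a cyclic left $\mathcal W$-module $N$ without $z$-torsion such that $N/zN\cong\mathcal O_L$.

**Lemma 1.** Gevrey (T)-structures over $M$ are the same as quantizations of $L$. Every quantization satisfies $\bigcap_k\mathfrak m^kN=0$.

*Proof.* Let $N=\mathcal G^n$ be a Gevrey structure. Give $t_i$ order $1$ and $z$ order $2$, and let $F^j$ be the resulting filtration. On $F^j/F^{j+1}$ the $p_i$ act by the commuting nilpotent matrices $A_i(0,0)$. Thus formal series in $t,p,z$ act on the completion of $N$.

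Given $s$, choose a norm on $\mathbb C^n$ in which these matrices have norm less than $s/2$. For small $r$ and $\rho/r$ we have $\|z\partial_i+A_i\|\le s$. So $\mathcal W$ preserves $N$, and Nakayama's lemma shows that $N$ is cyclic.

Conversely, let $N=\mathcal Wv$ be a quantization. Since $p_i^n\in I+(t)$, the vector $v$ is killed by elements $Q_i=p_i^n+R_i$, where $R_i$ vanishes at $t=z=0$. Fix $a\in\mathcal W$ and a small $s$. As $r,\rho/r\to0$, right multiplication by $Q_i$ differs from the shift $p^\beta q\mapsto p_i^np^\beta q$ by an operator whose norm tends to zero, by (3).

Division by the monomials $p_i^n$ has quotients of total norm at most $s^{-n}\|a\|$. For small $r,\rho/r$ it therefore gives
$$a=\sum a_iQ_i+a_0+a',$$
where $a_0$ has degree less than $n$ in each $p_i$ and $\|a'\|\le\|a\|/2$. Iterating removes $a'$. Hence $N$ is finite over $\mathcal G$.

Lifts of an $\mathcal O_M$-basis of $N/zN$ generate $N$. Any relation among them is divisible by every power of $z$, so $N$ is free.

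Finally, $[\mathcal W,t_i]\subset z\mathcal W$ and $\mathfrak m^nN\subset F^1$ imply $\mathfrak m^nF^j\subset F^{j+1}$. This proves separatedness. Since polynomials span $\mathcal W/\mathfrak m^k$, their action determines that of $\mathcal W$. So the constructions are inverse, also on morphisms. ∎

### Convergence

**Lemma 2.**

1. Every Gevrey (TP)- or (TE)-structure over $M$ has a basis in which its matrices are holomorphic in $t$ and polynomial in $z$.
2. A Gevrey isomorphism between holomorphic (TE)-structures over $M$ is holomorphic.

*Proof.* **Normalization at $t=0$.** In the (TP) case, arrange that the Gram matrix $G(z)$ satisfies $G(0)=1$. Since $\bar G^{T}=G$, the base change $(G^{-1/2})^T$ makes it equal to $1$.

In the (TE) case, we make $B(z)$ polynomial. Let $\pi$ be truncation to degree at most $K$, and put $D=(z^2\partial_z)^{-1}(1-\pi)$. This operator takes values divisible by $z^K$ and has norm at most $2/\rho$.

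Fix a small $\rho$ and $\varepsilon=1/32$. By nilpotency, choose a norm on $\mathbb C^n$ with $\|B(0)\|\le\varepsilon\rho$. On series divisible by $z^K$, multiplication by $z$ has norm at most $\rho/(K+1)$. Thus, for large $K$, multiplication by $B$ or $\pi B$ has norm at most $2\varepsilon\rho$ on such matrices, and $\|(1-\pi)B\|\le\varepsilon\rho$.

For $X=\sum_{k\ge K}X_kz^k$, set $\tilde B=\pi B+z^K[B(0),X_K]$. The map
$$X\mapsto D(X\tilde B-BX-B)$$
sends the unit ball into the ball of radius $14\varepsilon$ and has Lipschitz constant at most $16\varepsilon$. At its fixed point, $T=1+X$ satisfies $z^2T'+BT=T\tilde B$, with $\tilde B$ polynomial.

**Extension in $t$.** Put $\mathcal R=\sum t_i\partial_i$ and $A=\sum t_iA_i$. Define
$$\Pi_i(t^\alpha z^k)=\frac{t_it^\alpha z^{k-1}}{|\alpha|+1}\quad(k\ge1),\qquad \Pi_i(t^\alpha)=0.$$
This operator has norm $r/\rho$. Let a superscript $(k)$ denote the coefficient of $z^k$. For fixed small $\rho$ and $r\ll\rho$, the map
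$$T\mapsto1+\sum_i\Pi_i\big(T(T^{(0)})^{-1}A_i^{(0)}T^{(0)}-A_iT\big)$$
is a contraction of the ball $\|T-1\|\le1/2$. Its fixed point satisfies $T|_{t=0}=1$ and
$$z\mathcal RT+AT=T(T^{(0)})^{-1}A^{(0)}T^{(0)}.$$

After this base change, $A$ is independent of $z$. Flatness gives
$$(\mathcal R+1)A_i^{(k)}=-[A,A_i^{(k+1)}]\qquad(k\ge1).$$
Since $A$ vanishes at $t=0$, induction on the order in $t$ shows that $A_i^{(k)}=0$ for all $k\ge1$. The remaining flatness equations give, for $k\ge1$,
$$\mathcal RB^{(k)}=-[A,B^{(k+1)}],\qquad \mathcal RG^{(k)}=A^TG^{(k+1)}-G^{(k+1)}A.$$
The same induction shows that $B$, respectively $G$, is polynomial in $z$. This proves part 1.

**Isomorphisms.** By [DH, Theorem 5.6], a formal isomorphism of holomorphic (T)-structures is holomorphic if its restriction $T$ to $t=0$ converges. Here $z^2T'=\mathcal BT$, where $\mathcal B$ is a holomorphic linear operator on matrices and $\mathcal B(0)$ is nilpotent.

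Write $T=T_{<K}+X$. Then $X$ is a fixed point of $X\mapsto D\mathcal B(T_{<K}+X)$. As above, this map is a contraction in a Gevrey norm for large $K$. It is also a contraction in the norm $\sum\|X_k\|\rho^k$, in which $\|D\|\le1/(K\rho)$. The two fixed points coincide, so $T$ converges. ∎

The base of a (TE)-structure inherits an Euler field, and an Euler field on $M$ is determined by its eigenvalue at $0$ [DH, Corollary 6.4 and Theorem 2.10]. The two lemmas therefore identify $\mathrm{TE}(M)$ with the isomorphism classes of pairs $(N,\tau)$, where $N$ is a quantization and
$$[\tau,a]=z\delta_0(a)\quad(a\in\mathcal W),\qquad \tau N\subset\mathfrak mN. \tag{4}$$

## 3. Proof of Theorem A and Corollary B

Using (W2), regard $x_j,\xi_j$ as self-adjoint elements of $\mathcal W$. The ring has the same description in these variables as in $t_j,p_j$.

### 3.1. Models and duality

Let $P=(P_1,\dots,P_n)$, where $P_j\in\mathcal W$ involves only $x_j,\xi_j,z$ and has symbol $f_j$. Put
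$$N_P=\mathcal W\Big/\sum_j\mathcal WP_j.$$
The $P_j$ commute, and their symbols form a regular sequence. The long exact sequence for multiplication by $z$, together with Nakayama's lemma, shows that their Koszul complex resolves $N_P$ and that $N_P$ has no $z$-torsion. Thus $N_P$ is a quantization.

For a Gevrey structure $N$, let $N^\dagger$ be the module of additive maps $\psi:N\to\mathcal G$ with $\psi(qb)=\bar q\,\psi(b)$. Set
$$(p_i\psi)(b)=z\partial_i(\psi(b))+\psi(p_ib).$$
Its connection matrices are $\bar A_i^T$, and $\mathcal W$ acts on it as in Lemma 1.

The commuting matrices $p_i-A_i^T$, acting on the right on $\mathcal W^n$, give a Koszul resolution of $N$. Indeed, modulo $z$ this is the usual resolution of a module with commuting endomorphisms, and Nakayama's lemma applies again. Dualizing it identifies $N^\dagger$ with $\operatorname{Ext}^n_{\mathcal W}(N,\mathcal W)$, made into a left module by $*$. Computing the same Ext with the $P_j$ gives
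$$N_P^\dagger\cong N_{P^*}. \tag{5}$$

An isomorphism $N\to N^\dagger$ is a nondegenerate pairing satisfying the second identity in (1). Adding $\overline{\langle b,a\rangle}$ makes it satisfy the first. It stays nondegenerate: modulo $z$ it is an invariant form on a cyclic module over a commutative ring, and so was already symmetric.

Choose $P=P^*$ by averaging. Then (5) and Lemma 2 give a holomorphic (TP)-structure. Such a structure yields a Frobenius manifold by [DH, Theorems 5.1(b) and 6.6(c)]. This proves part 1.

### 3.2. Classification

Now let $L$ be homogeneously split. Give $z$ degree $1$, and let $\delta$ be the grading derivation for the weights of $x_j,\xi_j,z$. Then
$$\delta=\delta_0+z^{-1}\operatorname{ad}S,\qquad S=\Phi(\tau)-\tau+\sum w_jx_j\xi_j+\text{constant}.$$
Choose the constant so that $S\in\mathfrak m$.

Let $(N,\tau)$ satisfy (4). Choose a generator $v$ with annihilator $J$, so that $\sigma(J)=I$. Write $(\tau+S)v=hv$. Applying $\tau+S$ to $av=0$, for $a\in J$, gives
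$$\{\sigma a,\sigma h\}+\sigma(\delta a)\in I.$$
Since $I$ is homogeneous, $\{I,\sigma h\}\subset I$. Hamiltonian fields of elements of $I$ span the tangent spaces of $L_{\rm reg}$. So $\sigma h$ is constant on $L$, and its value is zero.

Consequently $\theta=z^{-1}(\tau+S)$ acts on $N$. The conditions (4) are equivalent to having an operator $\theta$ with
$$[\theta,a]=\delta(a).$$

Let $\mathcal P$ be the affine space of tuples $P$ as above in which $P_j$ is homogeneous of degree $d_j$. Its dimension is $\nu_1+\kappa$. For $\alpha\in\mathbb C$, define $\theta(av)=(\delta a+\alpha a)v$ on $N_P$, where $v$ is the class of $1$. Call the resulting structure $H(\alpha,P)$.

**Claim.** The map $(\alpha,P)\mapsto H(\alpha,P)$ is a bijection $\mathbb C\times\mathcal P\to\mathrm{TE}(M)$.

*A homogeneous generator.* Given $(N,\theta)$, write $\theta v=(\alpha+g)v$ with $g\in\mathfrak m$. The weights are positive, so $\delta^{-1}$ is bounded on series without constant term, uniformly in $r,\rho,s$. By (3), the equation
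$$U=1-\delta^{-1}(Ug)$$
can be solved by contraction. Replacing $v$ by $Uv$ gives $\theta v=\alpha v$.

Now $J$ is $\delta$-stable, so its image in each $\mathcal W/\mathfrak m^k$ is graded. By separatedness, $J$ contains the homogeneous components of its elements.

If $Uv$ is another generating eigenvector, with eigenvalue $\alpha'$, then $\delta U+(\alpha-\alpha')U\in J$. The constant term gives $\alpha'=\alpha$, and the other components give $Uv=U(0)v$. Thus $\alpha$ and $J$ are invariants of $(N,\theta)$.

*Separation of variables.* We show by induction on $k\ge1$ that $J$ contains homogeneous elements
$$R_j=P_j+z^kG_j,\qquad P\in\mathcal P.$$
For $k=1$ this follows from $\sigma(J)=I$. Given these elements, put $g_j=\sigma(G_j)$. Since $[R_i,R_j]\in J$ and $N$ has no $z$-torsion,
$$\{f_i,g_j\}-\{f_j,g_i\}\in I.$$
So $(g_j)$ is a one-cocycle in the tensor product of the complexes
$$\mathbb C[C_j]\xrightarrow{\{f_j,\cdot\}}\mathbb C[C_j].$$
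Each has kernel $\mathbb C$, because $C_j$ is reduced and connected. By the Künneth formula,
$$g_j\equiv h_j(x_j,\xi_j)+\{f_j,u\}\pmod I,$$
with $h_j$ and $u$ homogeneous. Here $\deg u=1-k\le0$, so the bracket vanishes.

Write $g_j-h_j=\sum_i a_{ji}f_i$ with homogeneous $a_{ji}$. Replace $R_j$ by $R_j-z^k\sum_i a_{ji}R_i$ and $P_j$ by $P_j+z^kh_j$. This completes the induction.

For $k>\max d_j$ we have $G_j=0$. We obtain a surjection $N_P\to N$ of free $\mathcal G$-modules of rank $n$, which is an isomorphism.

Finally, suppose $P_j\ne P_j'$ both lie in $J$. Write $P_j-P_j'=z^kh$ with $\sigma h\ne0$. Then $\sigma h$ is a multiple of $f_j$ of degree less than $d_j$, which is impossible. The claim follows.

### 3.3. The exponents

Fix an ordering of monomials and write $P_j=f_j+zg_j+O(z^2)$.

The ideal $\sigma^{-1}(I)^2$ kills $N/z^2N$ for every quantization $N$. Modulo this ideal, every element of $\mathcal W$ is a polynomial in $p,z$ with holomorphic coefficients, because $L$ is finite over $M$. Therefore the equations
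$$(\tau+S)v=z\alpha v,\qquad P_jv=0,$$
read modulo $z^2$, can be evaluated at nearby generic points of $M$.

Let $\phi e$ be the component of $v$ in a summand (2). The function $\phi$ is invertible. For $a\in\mathcal W$,
$$a(\phi e)\equiv\Big(\sigma(a)\phi+z\sum_i\frac{\partial\sigma(a)}{\partial p_i}\partial_i\phi+zk_a\phi\Big)e\pmod{z^2},$$
where $k_a$ depends only on $a$ and the sheet. Put $V_j=w_jx_j\partial_{x_j}+(1-w_j)\xi_j\partial_{\xi_j}$. Since $\{\sigma S,t_i\}=\sigma(\delta t_i)$, our equations give, at $z=0$,
$$\lambda+k_S+\sum_jV_j\log\phi=\alpha,\qquad \{f_j,\log\phi\}+k_{f_j}+g_j=0.$$

On $C_j$ we have $V_j=b_j\{f_j,\cdot\}$, with $b_j$ meromorphic and homogeneous of degree $1-d_j$. Eliminating $\phi$ yields
$$\lambda=\alpha+\sum_jb_jg_j+(\text{a term independent of }\alpha,P). \tag{6}$$
Each $b_jg_j$ has degree zero, so it is constant on each branch of $C_j$. Thus $\operatorname{rse}$ is affine and depends only on $(\alpha,g_1,\dots,g_n)$.

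Its linear part is injective in these variables. Indeed, if $\alpha+\sum b_jg_j$ vanishes on all components of $L$, each $b_jg_j$ equals one constant $c$ on all of $C_j$. Dropping the index $j$,
$$wxg\equiv cf_\xi,\qquad (1-w)\xi g\equiv-cf_x\pmod f.$$
Both congruences have degree less than $d$, so they are equalities. Euler's identity gives $c\,d\,f=0$. Hence $c=0$ and $g=0$, and then $\alpha=0$.

To compute $\nu_1$, write, up to a scalar,
$$f=x^\epsilon\xi^{\epsilon'}\prod_{i=1}^{q}(\xi^a-c_ix^b),$$
where $w=a/(a+b)$, $\gcd(a,b)=1$ and $\epsilon,\epsilon'\in\{0,1\}$. The monomials of degree $d$ divisible by $x\xi$ are $x^{\epsilon+bi}\xi^{\epsilon'+a(q-i)}$ with $1-\epsilon\le i\le q-1+\epsilon'$. Their number is one less than the number of branches. This proves part 2.

### 3.4. Pairings

Every endomorphism of a quantization is multiplication by a series $c(z)$. To see this, suppose it sends $v$ to $hv$. Then $\{I,\sigma h\}\subset I$, so it is a constant modulo $z$. Subtract this constant, divide by $z$, and repeat.

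Two operators $\theta$ on $N_P$ therefore differ by a series $c(z)$. Rescaling $v$ by $\exp(-\int(c(z)-c(0))\,dz/z)$ shows that every (TE)-structure on $N_P$ is isomorphic to some $H(\alpha,P)$.

Give $H(\alpha,P)^\dagger$ the (TE)-structure for which $z^m$ times the evaluation pairing is flat. Its exponents are $m-\lambda$. Changing $\alpha$ is a twist by a multiple of $dz/z$. Hence (5) gives
$$H(\alpha,P)^\dagger\cong H(c_P-\alpha,P^*)$$
for a constant $c_P$.

A self-dual structure thus exists exactly when $P=P^*$, and then for exactly one $\alpha$. All its exponents are $m/2$. Lemma 2(2) and symmetrization supply a holomorphic (TEP)-pairing.

The involution $*$ acts by $(-1)^k$ on the $k$-th graded piece of the $z$-adic filtration. Its fixed locus in $\mathcal P$ is therefore a nonempty affine space of dimension $\nu_2+\nu_4+\cdots$, on which the $g_j$ are constant. By (6), $\alpha$ is constant there too. This proves Theorem A. ∎

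### 3.5. Proof of Corollary B

We use results of Givental [Gi], as stated in [BH, Theorems 2.14–2.16]. If $L$ has embedding dimension at most $n+1$, it is symplectically the product of a plane curve $C$ and a smooth Lagrangian germ. Moreover, $M$ has an Euler field if and only if $C$ is quasihomogeneous. Assertion (a) now follows from Theorem A(1).

Suppose $C$ is quasihomogeneous, with weights $w,1-w$ and weighted Euler field $V$. Write the symplectic form as $u\,d\xi\wedge dx$. Solve $h+Vh=u$ term by term. Then $h$ is a holomorphic unit, and $(h^wx,h^{1-w}\xi)$ are Darboux coordinates in which $C$ has the same equation. So $L$ is homogeneously split, and $1+\nu_1=l$. Theorem A gives the statements about $\operatorname{rse}$ and (b).

If $C$ is irreducible, then $\nu_1=0$, and multiplication by $x\xi$ shows that all $\nu_k$ vanish. If $C$ is of type ADE, its equation has degree $d<2$. In both cases $\kappa=0$. ∎

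## 4. Failure of uniqueness

We use a stabilization construction in the style of [Gi, He].

Let $\Lambda\subset(T^*\mathbb C^k,0)$ be a reduced Lagrangian complete intersection, finite over $\mathbb C^k$. Suppose $\xi\,dx=dF_0$ on $\Lambda_{\rm reg}$ with $F_0$ holomorphic. Suppose also that its fibre algebra at $0$ has a basis $1,\xi_1,\dots,\xi_k,h_1(\xi),\dots,h_r(\xi)$, where the $h_j$ are monomials of degree at least two.

Let $M$ have coordinates $(t,X,s)\in\mathbb C\times\mathbb C^k\times\mathbb C^r$. Embed $L=\Lambda\times\mathbb C^{1+r}$ in $T^*M$ by
$$X=x-\sum s_j\operatorname{grad}h_j(\xi),\qquad p_t=1,\quad p_X=\xi,\quad p_{s_j}=h_j(\xi).$$
The pairs $(x,\xi)$, $(t,p_t-1)$ and $(s_j,p_{s_j}-h_j)$ are Darboux coordinates. On $L$ the canonical one-form is $dF$, where
$$F=t+F_0-\sum(\deg h_j-1)s_jh_j.$$

Since $L$ is Cohen–Macaulay and finite over $M$, its structure sheaf is free over $\mathcal O_M$, with the fibre coordinates as a basis. So $\mathcal T_M\cong\mathcal O_L$ defines a multiplication. At generic points, the values of $F$ on the sheets are canonical coordinates. Hence $M$ is an irreducible, generically semisimple F-manifold germ, and $F$ corresponds to an Euler field. Its tangent algebras are complete intersections, hence Frobenius.

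**Proof of Theorem C(1).** Take
$$\Lambda=\{\xi^n=x^{2n}\},\qquad F_0=x\xi/3,$$
and the monomials $\xi^2,\dots,\xi^{n-1}$. Then $\dim M=l=n$. The monomials of the same degree as $\xi^n$ are $x^{2i}\xi^{n-i}$. By Theorem A, $\operatorname{rse}$ is surjective with fibres of dimension
$$\kappa=\sum_{i=1}^{n-1}\big(\min(2i,n-i)-1\big).$$
This is positive for $n\ge3$. ∎

For $n=3$, the operators $\xi^3-x^6+cz^2$, with $c\in\mathbb C$, give pairwise nonisomorphic (TEP)-structures with the same exponents.

## 5. Failure of existence

**Proof of Theorem C(2).** On $\mathbb C^n$, with coordinates $(t,x,y,s_4,\dots,s_n)$, put
$$u_1=t,\quad u_2=t+x^3,\quad u_3=t+3xy^2-2y^3,\quad u_j=t+s_j^3\quad(j\ge4).$$
These functions are coordinates at generic points. Define $(X\circ Y)(u_i)=X(u_i)Y(u_i)$. The unit is $\partial_t$, and
$$\partial_x\circ\partial_x=3x^2\partial_x-\tfrac32y(x+y)\partial_y,\qquad \partial_x\circ\partial_y=3y^2\partial_y,$$
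$$\partial_y\circ\partial_y=6y(x-y)\partial_y,\qquad \partial_{s_j}\circ\partial_{s_j}=3s_j^2\partial_{s_j}.$$
All other products not involving $\partial_t$ vanish. This is an irreducible, generically semisimple F-manifold germ with Euler field
$$t\partial_t+\tfrac13\Big(x\partial_x+y\partial_y+\sum s_j\partial_{s_j}\Big).$$

Suppose a formal (T)-structure exists. Restrict it to $t=0$ and lift a generator of $H/zH$ to $v$. Let indices run over the remaining coordinates. Then $v$ and the $p_iv$ form a basis, and
$$p_ip_jv=\sum_k\Gamma_{ij}^kp_kv+\mu_{ij}v.$$
At $z=0$, the $\Gamma_{ij}^k$ are the quadratic polynomials above. Comparing the coefficients of $p_lv$ in $p_lp_ip_jv=p_jp_ip_lv$ gives, for each $l\ne j$,
$$\mu_{ij}=z(\partial_j\Gamma_{il}^l-\partial_l\Gamma_{ij}^l)+\sum_k(\Gamma_{il}^k\Gamma_{jk}^l-\Gamma_{ij}^k\Gamma_{lk}^l). \tag{7}$$

If $n\ge4$, take $i=j=x$ and consider the linear part of the coefficient of $z$. The last sum contributes nothing. The choice $l=y$ gives $\frac32x+3y$, whereas $l=s_4$ gives $0$. This is a contradiction.

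If $n=3$, write $(a,b)$, $(c,d)$ and $(g,h)$ for the $(x,y)$-components of $\Gamma_{xx}$, $\Gamma_{xy}$ and $\Gamma_{yy}$. Subscripts on these six functions denote derivatives. Equation (7) gives
$$\begin{aligned}
\mu_{xx}&=z(d_x-b_y)+bc+d^2-ad-bh,\\
\mu_{xy}&=z(a_y-c_x)+bg-cd,\\
\mu_{yy}&=z(c_y-g_x)+dg+c^2-ch-ag.
\end{aligned}$$
The coefficient of $v$ in $p_yp_x^2v=p_x^2p_yv$ gives
$$z(\partial_y\mu_{xx}-\partial_x\mu_{xy})=c\mu_{xx}+(d-a)\mu_{xy}-b\mu_{yy}.$$
After substitution, the cubic terms cancel. Dividing by $z$ leaves
$$z(d_{xy}-b_{yy}-a_{xy}+c_{xx})=Q,$$
where $Q$ is a linear combination of products of one $\Gamma$ and one first derivative of a $\Gamma$.

At $z=0$, all $\Gamma$ and their first derivatives vanish at the origin. So the coefficient of $z$ in $Q$ vanishes there. The corresponding coefficient on the left is $3$, a contradiction.

A flat F-manifold structure with connection $D$ would give the (T)-structure $\nabla_X=D_X+z^{-1}X\circ$. So none exists. ∎

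## 6. Frobenius tangent algebras without a Frobenius structure

We prove Theorem C(3).

### The example

Let $a(\zeta),b(\zeta),c(\zeta)$ be the holomorphic solution of
$$c'=28b+2\zeta b',\qquad 2a'=21c+2\zeta c',\qquad b'=28ac+\zeta(2ac'+ca'),$$
with $a(0)=b(0)=0$ and $c(0)=1$. It exists because the system can be solved for the derivatives near $\zeta=0$. Put
$$\beta=x^3,\quad \gamma=x^9c(xy),\quad V=x^{10}a(xy),\quad W=x^{14}b(xy).$$
The differential equations say precisely that
$$2W_x=\beta\gamma_y,\qquad 2V_y=2\beta\gamma_x+\beta_x\gamma,\qquad \beta W_y=2\gamma_xV+\gamma V_x. \tag{8}$$

With $[\xi,x]=[\eta,y]=z$, define
$$P=\xi^2-\beta\eta-V,\qquad Q=\eta^2-\gamma\xi-W+\tfrac z2\gamma_x.$$
Expanding the commutator gives
$$\begin{aligned}
z^{-1}[P,Q]={}&-2\gamma_xP+(\beta\gamma_y-2W_x)\xi+(2V_y-2\beta\gamma_x-\beta_x\gamma)\eta\\
&+(\beta W_y-2\gamma_xV-\gamma V_x)+z(V_{yy}-W_{xx}-\tfrac12\beta\gamma_{xy})+\tfrac12z^2\gamma_{xxx}.
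\end{aligned}$$
All four parentheses vanish by (8) and its derivatives. Thus
$$[P,Q]=-2z\gamma_xP+\tfrac12z^3\gamma_{xxx}. \tag{9}$$

Let $f,g$ be the symbols of $P,Q$, and let $\Lambda=\{f=g=0\}$. Its structure sheaf is free over $\mathbb C\{x,y\}$ with basis $1,\xi,\eta,\xi\eta$. For $y=0$ and $x\ne0$, its equations become
$$\eta=\xi^2/x^3,\qquad \xi^4=x^{15}\xi.$$
These have four distinct solutions, so $\Lambda$ is reduced. By (9), it is Lagrangian.

Give $x,y,\xi,\eta$ the weights $1,-1,5,7$. Then $f$ and $g$ have weights $10$ and $14$. Contracting the symplectic form with the weighted Euler field gives, on $\Lambda_{\rm reg}$,
$$\xi\,dx+\eta\,dy=\tfrac16\,d(x\xi-y\eta).$$
The construction of §4, with $h_1=\xi\eta$, now gives a four-dimensional $M$ with Euler field and Frobenius tangent algebras.

Suppose $M$ has a formal (TP)-structure. Restrict it to $t=s=0$, so that $H/zH\cong\mathcal O_\Lambda$.

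### The pairing determines the first-order terms

Let $\ell:\mathcal O_\Lambda\to\mathbb C\{x,y\}$ take the coefficient of $\xi\eta$. On monomials of degree at most three, its only nonzero values are
$$\ell(\xi\eta)=1,\qquad \ell(\xi^3)=\beta,\qquad \ell(\eta^3)=\gamma.$$
Also $\ell(\xi^3\eta)=V$ and $\ell(\xi\eta^3)=W$.

The form $\ell(qq')$ is nondegenerate. Every other invariant nondegenerate form differs from it by a unit, and units have square roots. We can therefore choose a generator $v$ with $\langle qv,q'v\rangle\equiv\ell(qq')$ modulo $z$.

For monomials $q,q'$ in $\xi,\eta$ of total degree at most three, this congruence holds modulo $z^2$. Indeed, pairings of total degree at most two are constant modulo $z$. By (1), moving a factor across the pairing thus changes its value only by $O(z^2)$. Modulo $z^2$, the value is then symmetric in $q,q'$, and so has no term linear in $z$.

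Applying (1) twice gives
$$\langle\eta^2v,\xi\eta v\rangle-\langle\xi\eta v,\eta^2v\rangle
=z\partial_y\langle\xi\eta v,\eta v\rangle-z\partial_x\langle\eta^2v,\eta v\rangle\equiv-z\gamma_x \pmod{z^2}.$$
Hence $\langle\eta^2v,\xi\eta v\rangle\equiv W-\frac z2\gamma_x$. Likewise $\langle\xi^2v,\xi\eta v\rangle\equiv V$, since $\beta_y=0$.

It follows that $Pv$ and $Qv$ pair to zero modulo $z^2$ with each of $v,\xi v,\eta v,\xi\eta v$. By nondegeneracy,
$$Pv=z^2Rv,\qquad Qv=z^2R'v$$
for some operators $R,R'$. Let $\varphi,\psi\in\mathcal O_\Lambda$ be their respective symbols.

### The obstruction

Apply (9) to $v$ and compare coefficients of $z^3$. This gives
$$\{f,\psi\}-\{g,\varphi\}+2\gamma_x\varphi=\tfrac12\gamma_{xxx}\quad\text{in }\mathcal O_\Lambda. \tag{10}$$
The bracket lowers weight by $6$. Taking homogeneous parts, we may assume that $\varphi$ has weight $-2$ and $\psi$ has weight $2$.

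Expand both in the basis $1,\xi,\eta,\xi\eta$, and let $\varphi_0,\psi_0$ be the coefficients of $1$. A power series in $x,y$ of weight $-k<0$ is divisible by $y^k$. So all the other coefficients are divisible by $y^3$, and $\varphi_0$ is divisible by $y^2$. Modulo $y^2$, equation (10) becomes
$$2(\partial_x\psi_0)\xi-2(\partial_y\varphi_0)\eta-x^3\partial_y\psi_0\equiv\tfrac12\gamma_{xxx}.$$

By homogeneity, $\psi_0\equiv k_0x^2+k_1x^3y$ modulo $y^2$. The coefficient of $\xi$ forces $k_0=k_1=0$. The coefficient of $1$, at $y=0$, then gives
$$0=\tfrac12\gamma_{xxx}(x,0)=252x^6,$$
a contradiction.

A Frobenius manifold structure would give a (TP)-structure, with $\nabla_X=D_X+z^{-1}X\circ$ and the metric as pairing. So $M$ has none. This completes the proof of Theorem C. ∎
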